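# Entry and Reversibility Fields of Pin-Free Type II Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetization loop of a pin-free strip or disk is characterized by the field of first flux entry, $H_{\rm en}$, and by the field $H_{\rm rev}$ at which the loop closes. Both have so far been obtained from numerical fits or from simplified models of the edge. Here they are bounded from above and below in the full nonlinear continuum theory. For strips, closed-form bounds on $H_{\rm en}$ are derived for any aspect ratio and any reversible magnetization curve. They show that the standard fit is too low for thin strips and too high for long slabs, and that the single-vortex formula is always too high. For Brandt's model of the reversible curve, $H_{c1}/2\le H_{\rm rev}\le H_{c1}$ holds for strips and disks of every thickness. The thin-film value of $H_{\rm rev}$, previously left open, thus does not vanish and is fixed within a factor of two.

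---

A flat superconductor in a perpendicular field shows hysteresis even if nothing pins its vortices. Flux first cuts across the corners, and line tension holds it there until the upper and lower segments meet. The joined lines then collect in the middle of the specimen, separated from the rim by a flux-free zone. This geometric barrier is known from type I [1] and type II superconductors [2–4]. It must be understood quantitatively whenever the lower critical field $H_{c1}$ is deduced from the onset of flux penetration.

The standard description is due to Brandt [5]. He solved the continuum equations [6] numerically for strips and disks of cross section $2a\times2b$ and fitted the results by

$$
H_{\rm en}^{\rm strip}=H_{c1}\tanh\sqrt{0.36\,b/a},\qquad
H_{\rm en}^{\rm disk}=H_{c1}\tanh\sqrt{0.67\,b/a}, \tag{1}
$$

$$
H_{\rm rev}^{\rm strip}=H_{c1}[0.65+0.12\ln(b/a)],\qquad
H_{\rm rev}^{\rm disk}=H_{c1}[0.75+0.15\ln(b/a)]. \tag{2}
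$$

Equation (1) was proposed for all aspect ratios and Eq. (2) for $0.08\le b/a\le5$. The value of $H_{\rm rev}$ for $b\ll a$ was left open.

Analytical theories have simplified the edge. Thin-sheet models [3,4,7,8] cut off the edge field at a distance of order $b$. They suggest that the barrier survives to fields of order $H_{c1}$, but at such fields the flux-free zone is no wider than the cutoff. Brandt, Mikitik, and Zeldov [9] balanced the tension of one straight vortex against the exact Meissner currents of a thin strip and found $H_{\rm en}\approx0.9H_{c1}\sqrt{b/a}$. Including the currents of the other tilted vortices lowered their prefactor to 0.71. Mikitik and Sharlai [10] extended the single-vortex calculation to all aspect ratios. The error of these treatments relative to the continuum theory, in which flux lines repel each other and bend, has not been bounded.

In this letter I derive inequalities that hold in the continuum theory itself. They enclose $H_{\rm en}$ for strips of any aspect ratio, Eq. (10), and $H_{\rm rev}$ for strips and disks, Eq. (18). The main tool is the comparison principle for elliptic equations [11], applied to explicit trial fields. The entry field of thin disks is obtained at the end.

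We begin with the Meissner state of the strip $|x|\le a$, $|y|\le b$ in a field $H_a$ along $y$, which is known from conformal mapping [12]. Units are $\mu_0=H_{c1}=1$, and by symmetry only the quadrant $x,y>0$ is needed. Let $H_a\eta$ be the magnetic scalar potential on the surface. It grows from $\eta=0$ at the rim point $R=(a,0)$, through $\eta=k\ell$ at the corner, to $\eta=\ell$ at the center of the top face. The complex field is

$$
W\equiv H_y+iH_x=\frac{H_a}{w},\qquad w^2=\frac{k^2\ell^2-\eta^2}{\ell^2-\eta^2}. \tag{3}
$$

Continued analytically in $z=x+iy$, the variable $w$ maps the vacuum part of the quadrant onto the first quadrant, with $w=1$ at infinity. On the side face $0<w<k$, and on the top face $w=iv$ with $v>0$. The element of arc is $|w|\,d\eta$, so that

$$
b=\ell f(k^2),\qquad a=\ell f(1-k^2),\qquad s(\eta)=\int_{k\ell}^{\eta}v\,d\eta' . \tag{4}
$$

Here $f(m)=E(m)-(1-m)K(m)$ contains the complete elliptic integrals, and $s$ is the distance from the corner along the top face. For $b\ll a$ one has $\ell=a$, $k^2=4b/\pi a$, and $s=b\,\sigma(v/k)$, where

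$$
\sigma(q)=\frac2\pi\Big(q\sqrt{1+q^2}-\operatorname{arsinh}q\Big). \tag{5}
$$

We now admit flux lines. As in Ref. [5], the material is isotropic, the penetration depth is negligible, and there is no Bean–Livingston barrier. The reversible law is $\mathbf B=\mu(H)\mathbf H$. The function $\mu$ is continuous, vanishes for $H\le1$, and is smooth and nondecreasing for $H>1$, with $H-1\le B\le H$. This covers the usual magnetization curves, whose modulus decreases above $H_{c1}$. The inverse law is written $H=h(B)$, and the model of Ref. [5] is

$$
h(B)=(1+B^3)^{1/3}. \tag{6}
$$

Every such law is monotone:

$$
(\mathbf H-\mathbf H')\cdot(\mathbf B-\mathbf B')\ge0. \tag{7}
$$

Equality requires $\mathbf B=\mathbf B'$, and also $\mathbf H=\mathbf H'$ if $\mathbf B\neq0$. I write $\mathbf B=(-\partial_yA,\partial_xA)$ with $A=0$ on the axis $x=0$. As usual in magnetostatics, fields and flux fronts are taken to be piecewise smooth.

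Two static states are needed. The *equilibrium state* minimizes the convex Gibbs energy. In it $\mathbf H=\nabla\phi$ everywhere, $H\le1$ where $B=0$, and $\phi=0$ on the midplane $y=0$. The *virgin state* minimizes the same energy under the constraint that no flux crosses the midplane of the specimen. It obeys the same equations for $y>0$, with $\phi=0$ on the midplane outside the specimen and $A=0$ on it inside. In both states $A\ge0$, since replacing $A$ by $\max(A,0)$ cannot raise the energy.

The entry field $H_{\rm en}$ is the field at which the corner flux of the virgin state reaches $R$. The reversibility field $H_{\rm rev}\ge H_{\rm en}$ is the field above which the specimen passes through equilibrium states in both sweep directions.

Equation (7) gives two comparison rules. Tildes denote trial fields, which obey the material law, and derivatives include the jumps at the faces.

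(i) Let $\tilde A$ be continuous and even in $y$, belong to the applied field $H_a$, and vanish on the axis and on the midplane of the strip. If $\tilde J=(\nabla\times\tilde{\mathbf H})_z\ge0$ wherever $\tilde A>0$, then the virgin state has $A\ge\tilde A$. Indeed, partial integration with $D=\max(\tilde A-A,0)$ gives

$$
\int_{D>0}(\tilde{\mathbf H}-\mathbf H)\cdot(\tilde{\mathbf B}-\mathbf B)\,d^2r=-\int D\tilde J\,d^2r\le0, \tag{8}
$$

so that $\nabla D=0$ and $D=0$.

(ii) Let $\tilde\phi\ge H_ay$ be continuous, with $\nabla\cdot\tilde{\mathbf B}\le0$ and $\tilde B_x\le0$. Then the equilibrium state has $\phi\le\tilde\phi$ in the vacuum and on every flux line. Here $D=\max(\phi-\tilde\phi,0)$ gives

$$
\int_{D>0}(\mathbf H-\tilde{\mathbf H})\cdot(\mathbf B-\tilde{\mathbf B})\,d^2r
=\int D\,\nabla\cdot\tilde{\mathbf B}\,d^2r+\int_{x=0}D\tilde B_x\,dy\le0. \tag{9}
$$

Thus $D$ vanishes in the vacuum and is constant along flux lines, all of which reach the vacuum. The same $\tilde\phi$ also serves for a disk with radial coordinate $x$, because the divergence then only acquires the term $\tilde B_x/x\le0$.

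The first result is that, for every aspect ratio and every law, the entry field of a strip obeys

$$
H_-\le H_{\rm en}<H_+,\qquad
H_-=\min_{k\ell\le\eta\le\ell}\frac{\sqrt{b^2+s(\eta)^2}}{\eta},\qquad H_+=k\cos\theta_0 . \tag{10}
$$

The angle $\theta_0$ belongs to the unique point of the top face at which $\tan\theta_0=s/b=k/v$. The field $H_+$ is the single-vortex value of Refs. [9,10]. At $H_-$, a straight vortex from $R$ to the top face first has zero energy in the Meissner field.

To prove the lower bound, note that the complex Meissner potential maps the vacuum region $x>0$ onto a half plane with boundary coordinate $\eta$. The tangential surface field of the virgin state is therefore $(H_a+j)/|w|$. Here $j(\eta)$ is the normal derivative of the bounded harmonic function with boundary values $A(\eta)=A(-\eta)\ge0$. At points where $A=0$, Poisson's formula gives

$$
j(\eta)=\frac1\pi\int_0^\ell A(\eta')\Big[\frac1{(\eta-\eta')^2}+\frac1{(\eta+\eta')^2}\Big]d\eta'>0. \tag{11}
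$$

Moreover $\int_0^\infty j\,d\eta=0$, because the conjugate harmonic function vanishes at $\eta=0$ and at infinity. Hence

$$
\int_{A>0}j\,d\eta<0. \tag{12}
$$

Both statements also hold separately for the field generated by any group of penetrated pieces of the surface.

It follows that the penetrated part of the surface is a single arc around the corner. Suppose instead that a face has a flux-free point $G$ with penetrated pieces beyond it, as seen from the corner. Let these pieces generate $j_2$ and all others $j_1$. Since $H\le1$ at $G$, we have $(H_a+j_1)/|w|\le1$ there. This inequality persists beyond $G$, because $j_1$ decreases by Eq. (11) while $|w|$ increases. By Eq. (12) for $j_2$, the potential difference summed over these pieces is then smaller than their total length. However, the two ends of each piece are joined inside the strip by a bounding flux line, the limit of lines $A={\rm const}\to0$. (Flux lines cannot close around a flux-free island, since $\nabla\times\mathbf H=0$.) On this line $H\ge1$, so the potential difference is at least the length of the piece, a contradiction.

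At $H_a=H_{\rm en}$ the single arc extends from $R$ to some point $P$ of the top face. Evaluating $\phi(P)$ once along the bounding flux line and once along the surface gives

$$
\sqrt{b^2+s(\eta_P)^2}\le\phi(P)=\int_0^{\eta_P}(H_a+j)\,d\eta<H_a\eta_P .
$$

This proves $H_{\rm en}\ge H_-$ without any knowledge of the shape or density of the flux lines.

For the upper bound, choose any point $P$ of the top face, with parameters $s$ and $v_P$, and put $\tan\theta=s/b$. Fill the triangle formed by $R$, $P$, and the corner with the uniform induction $B_0(-\sin\theta,\cos\theta)$. Leave the rest of the specimen empty, and in the vacuum take

$$
\tilde W=\frac cw+\frac{2B_0}{\pi}\Big[\sin\theta\,\operatorname{artanh}\frac kw+\cos\theta\,\arctan\frac{v_P}{w}\Big]. \tag{13}
$$

The branch cuts give $\tilde B_x=-B_0\sin\theta$ on the side face and $\tilde B_y=B_0\cos\theta$ between the corner and $P$. Beyond $P$ one has $\tilde B_y=0$. Thus $\tilde A$ is continuous. The applied field is the value of $\tilde W$ at $w=1$,

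$$
H_a=c+\frac{2B_0}{\pi}\big[\sin\theta\,\operatorname{artanh}k+\cos\theta\,\arctan v_P\big]. \tag{14}
$$

Where $\tilde A>0$, the current $\tilde J$ flows only on the two faces. It is nonnegative if

$$
\begin{aligned}
\frac cw+\frac{2B_0}{\pi}\Big[\sin\theta\,\operatorname{artanh}\frac wk+\cos\theta\,\arctan\frac{v_P}w\Big]&\ge h(B_0)\cos\theta,&&0<w<k,\\
\frac cv+\frac{2B_0}{\pi}\Big[\sin\theta\,\arctan\frac kv+\cos\theta\,\operatorname{artanh}\frac v{v_P}\Big]&\ge h(B_0)\sin\theta,&&0<v<v_P .
\end{aligned} \tag{15}
$$

Rule (i) then gives $A>0$ on the whole side face above $R$. Therefore *every choice of $P$, $B_0$, and $c$ that satisfies Eq. (15) makes Eq. (14) an upper bound on $H_{\rm en}$.*

For $\theta=\theta_0$ and $B_0\to0$, both conditions reduce to $c\ge H_+$, and they are tight only at the ends $w=k$ and $v=v_P$. For $B_0>0$ the artanh terms diverge at exactly these ends. Hence $c$ may be lowered by any fixed multiple of $B_0$ once $B_0$ is small enough. All other changes in Eqs. (14) and (15) are $O(B_0)$, since $h\le1+B_0$. This gives $H_{\rm en}<H_+$ and completes the proof of Eq. (10).

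The lower bound has a simple explicit consequence. Put $\eta=k\ell\sqrt{1+q^2}$. The denominator $\ell^2-\eta^2$ in Eq. (3) is smaller on the top face than on the side face, so $s/b\ge\sigma(q)$, with equality for thin strips. The ratio $(1+\sigma^2)/(1+q^2)$ has a single minimum, because its numerator is convex in $q^2$. This minimum is $0.5322$, at $q=1.20$. For all aspect ratios, therefore,

$$
H_{\rm en}\ge0.729\,f(k^2)/k. \tag{16}
$$

For a thin strip with the law (6), take $v_P=1.38k$ (so that $\tan\theta=0.7802$), $B_0=0.2$, and $c=0.5245k$. The left sides of Eq. (15) are convex. Their minima are $0.7917$ at $w=0.937k$ and $0.6232$ at $v=1.24k$, while the right sides are $0.7905$ and $0.6168$. Equation (14) gives $H_a=0.7414k$. Thus, for $b/a\to0$,

$$
0.646\sqrt{b/a}\ \le\ H_{\rm en}^{\rm strip}/H_{c1}\ \le\ 0.837\sqrt{b/a}. \tag{17}
$$

This interval excludes both the prefactor 0.60 of Eq. (1) and the single-vortex prefactor 0.9. It contains the estimate 0.71 of Ref. [9].

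The failure of Eq. (1) is not confined to the limit. Since $f(m)\ge\pi m/4$, Eq. (16) implies $H_{\rm en}^2\ge0.417f(1-k^2)\,b/a$. For $b/a\le0.07$ one has $f(1-k^2)>0.87$, so the fit is too low in this whole range. For a square cross section Eq. (10) gives $0.49\le H_{\rm en}<0.66$, which is compatible with the fitted 0.54. For long slabs the fit is too high: at $k^2=0.9$, or $b/a=10.6$, it gives $0.961$, whereas $H_{\rm en}<k=0.949$. In general $f(k^2)\le H_{\rm en}<k$. To leading order in $a/b$ this places $1-H_{\rm en}$ between $2a/\pi b$ and $(a/\pi b)\ln(b/a)$, so the approach to $H_{c1}$ is algebraic.

The second result concerns the closing of the loop. For the law (6), and for strips and disks of every aspect ratio,

$$
\tfrac12H_{c1}\le H_{\rm rev}\le H_{c1}. \tag{18}
$$

To prove the lower bound, I construct a trial potential for rule (ii) around a semi-infinite plate. Its restriction to $x>0$ then serves for every width. Put $b=1$ and $u=a-x$, and let $w$ and $v$ now stand for the thin-strip limits of $w/k$ and $v/k$. Then $dz/dw=(4/\pi)w^2/\sqrt{w^2-1}$, and $u=\sigma(v)$ on the top face. Define the harmonic functions

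$$
U=\frac2\pi\operatorname{Im}w^2,\qquad Y=y-U,\qquad
\chi=\frac{16}\pi\operatorname{Im}\Big[\ln(w+2)+\frac2{w+2}\Big]. \tag{19}
$$

The function $U\ge0$ vanishes on the plate and on the midplane. The function $Y$ is bounded, and hence $0\le Y\le1$. The function $\chi\ge0$ vanishes on the midplane and on the side face. Its values $\chi(u)$ on the top face obey

$$
0<\chi'=\frac{16\sqrt{1+v^2}}{(4+v^2)^2}\le1,\qquad
-0.305\le\chi''=-\frac{12\pi v}{(4+v^2)^3}\le0. \tag{20}
$$

With $g(y)=y-\gamma y^3/3$, the trial potential is

$$
\tilde\phi=\begin{cases}g(Y)+H_0U+\epsilon\chi&\text{in the vacuum},\\ g(y)+\epsilon y\chi(u)&\text{in the plate},\end{cases} \tag{21}
$$

where $H_0=1/2$, $\epsilon=0.07$, and $\gamma=0.005$. It is continuous and satisfies $\tilde\phi\ge H_0y$. The remaining conditions of rule (ii) must be checked in the vacuum, in the plate, and on the two faces.

In the vacuum, $\nabla^2\tilde\phi=g''(Y)|\nabla Y|^2\le0$, and the field is

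$$
\tilde W=g'(Y)-\frac{\sqrt{w^2-1}}{w}\Big[g'(Y)-H_0-\frac{4\epsilon}{(w+2)^2}\Big]. \tag{22}
$$

If $g'$ is replaced by its minimum $1-\gamma$, then $\operatorname{Im}\tilde W$ is harmonic and bounded above. It is nonpositive on the boundary, since $1-\gamma-H_0>\epsilon$, and is therefore nonpositive everywhere. Restoring $g'$ only lowers it, because $\operatorname{Im}(\sqrt{w^2-1}/w)\ge0$. Thus $\tilde B_x\le0$.

In the plate, $\tilde H_x=-\epsilon y\chi'\le0$ and $\tilde H_y\ge1-\gamma$. Using Eq. (20) and $\epsilon^2\le\gamma(1-\gamma)$ one finds

$$
\nabla^2\tilde\phi=y(\epsilon\chi''-2\gamma)\le0,\qquad
\tilde{\mathbf H}\cdot\nabla\frac{\tilde H^2}2\le2y\tilde H_y(\epsilon^2-\gamma\tilde H_y)\le0. \tag{23}
$$

Hence $\nabla\cdot\tilde{\mathbf B}=\mu\nabla^2\tilde\phi+\mu'\,\tilde{\mathbf H}\cdot\nabla\tilde H\le0$ for any law.

Just inside the side face, $\tilde H^2=(1-\gamma y^2)^2+\epsilon^2y^2\le1$, so that $\tilde{\mathbf B}=0$. Since $\tilde B_x\le0$ just outside, the jump has the required sign.

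On the top face, $\tilde B_y$ just inside must be at least as large as just outside. Put $t=v/\sqrt{1+v^2}$. Outside, Eq. (22) gives

$$
\tilde B_y=1-\gamma-\frac1t\Big[1-\gamma-H_0-4\epsilon\frac{(1-t^2)(4-5t^2)}{(4-3t^2)^2}\Big]
\le T\equiv0.876-\frac{0.876-H_0}{t}. \tag{24}
$$

Here the term containing $\epsilon$ was bounded by $1.7\epsilon(1-t)$. This amounts to the positivity of $11.2-16t-20.8t^2+20t^3+15.3t^4$, whose minimum on $[0,1]$ is $0.23$. Only $t\ge t_0=0.376/0.876$, where $T\ge0$, needs further attention.

Inside, $\tilde H^2=(1-\gamma+\epsilon\chi)^2+\epsilon^2\chi'^2$. This exceeds $0.9949$ at $u=0$, and its derivative with respect to $\chi$ is $2\epsilon(1-\gamma+\epsilon\chi+\epsilon\chi'')\ge0.1363$. Also $\tilde H_y/\tilde H\ge0.9975$. The law (6) obeys $h^2\le1+\frac23B^3$. Hence the inner $\tilde B_y$ exceeds $T$ provided that

$$
0.1363\,\chi-0.0051>0.672\,T^3. \tag{25}
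$$

To verify this, use

$$
\frac{d\chi}{dt}=\frac{(4/\pi)\,t^2}{(1-3t^2/4)^2\sqrt{1-t^2}}\ge\frac{(4/\pi)\,t^2}{(1-2t^2/3)^3}, \tag{26}
$$

which follows from $\sqrt{1-t^2}\le1-t^2/2$ and the inequality of arithmetic and geometric means. At $t=t_0$ it gives $\chi\ge(4/\pi)(t_0^3/3+2t_0^5/5)>0.0409$, so Eq. (25) holds there. For $t>t_0$ the slope of the left side of Eq. (25) is at least $1.09\,t^4$, because $t^2(1-2t^2/3)^3\le81/512$. The slope of the right side is at most $1.04\,t^4$, because $T^2/t^6$ takes its maximum $1.365$ at $t=4t_0/3$. Thus Eq. (25) holds on all of $t_0\le t\le1$.

Since Eq. (25) is strict, all the conditions remain true for $\nu\tilde\phi$ with $\nu$ slightly below 1. For $H_a\le\nu/2$, rule (ii) then gives $\phi\le\nu\tilde\phi$ on every flux line. Both potentials vanish on the midplane, and a flux line crossing it has $\partial_y\phi\ge1$. It can therefore cross only where $\nu[1+\epsilon\chi(u)]\ge1$. So *at every $H_a<1/2$ the equilibrium state has a flux-free gap on the midplane next to the rim.* No flux line can move across this gap. A specimen that followed the equilibrium states in this field range would have to keep the flux $\Phi=A(R)$ constant.

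The equilibrium flux, however, increases strictly with $H_a$ once it is positive. Suppose two fields $H_1<H_2$ gave the same $\Phi>0$. The argument of Eq. (8) shows that $D=A_2-A_1\ge0$. Then $D>0$ in the vacuum, while $D(R)=0$. Take a flux line with $0<A_2<\Phi$. The field equation is elliptic where $B\ne0$, so the strong maximum principle [11] gives $D\ge\delta>0$ along this line. For small $\delta$ the same holds at large distances to its right. Now multiply $\nabla\times(\mathbf H_2-\mathbf H_1)=0$ by $\max(\delta-D,0)$ and integrate over the region to the right of the line. By Eq. (7), $\nabla D=0$ wherever $D<\delta$ in that region. This is impossible, since $D$ rises from zero at $R$. The specimen thus cannot follow the equilibrium curve below $H_a=1/2$, and $H_{\rm rev}\ge1/2$.

For the upper bound in Eq. (18), suppose a static state at $H_a>1$ had a gap. On the midplane $\phi$ is constant on either side of the gap, and we set the smaller constant to zero. The trial potential $H_ay$ has $\nabla\cdot\tilde{\mathbf B}\ge0$, and it has $\tilde B_y\ge0$ on the gap. Equation (9) with reversed signs then gives $\phi\ge H_ay$. This would require $H_y>1$ at one end of the gap, where $H\le1$. Hence no gap, and no barrier, remains above $H_{c1}$.

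The fits (2) violate Eq. (18) for strips with $b/a<0.28$ and for disks with $b/a<0.18$, which is inside their stated range. At $b/a=0.08$ they give only 0.35 and 0.37. Presumably they mark the field at which the loop became too narrow to be resolved numerically.

The construction also applies to other laws, since the law (6) entered only on the top face. For $H_0=0.09$, Eq. (24) gives $T\le0.09$, and $T>0$ only for $v>2$. There $\epsilon\chi>0.1$, so that inside $\tilde B_y\ge\tilde H_y-1>0.095$. Thus $H_{\rm rev}\ge0.09H_{c1}$ for every law and every thickness. Alternatively, fix any $H_0<1$ and take $\epsilon$ small, with $\gamma(1-\gamma)=\epsilon^2$. Wherever the outer $\tilde B_y$ is positive, the inner $\tilde H$ then exceeds 1 by a fixed margin. The law $h=(1+B^n)^{1/n}$ has $\mu\to1$ there as $n\to\infty$. For such steep laws, therefore, $H_{\rm rev}\to H_{c1}$ uniformly in $b/a$.

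The entry field of a thin disk follows from that of a thin strip by asymptotic matching. At distances $b\ll u\ll a$ from the rim, the Meissner potential on the top face is $H_a\sqrt{2au}$ for the strip and $(2/\pi)H_a\sqrt{2au}$ for the disk [7]. On the scale $b$ the curvature of the rim is negligible. The two nonlinear edge problems then coincide when these amplitudes are equal. To leading order in $b/a$, and for any law, $H_{\rm en}^{\rm disk}=(\pi/2)H_{\rm en}^{\rm strip}$, the same ratio as in cutoff models [7,8]. Equation (17) then yields

$$
1.015\sqrt{b/a}\ \le\ H_{\rm en}^{\rm disk}/H_{c1}\ \le\ 1.315\sqrt{b/a}, \tag{27}
$$

where the lower bound again holds for every law. The prefactor in Eq. (1) is 0.82. A value of $H_{c1}$ deduced with that fit from a very thin disk is thus too large by a factor of at least 1.24. Also, thin strips and disks have equal entry fields at the thickness ratio $\pi^2/4=2.47$, but equal Meissner slopes [5] at $3\pi^2/16=1.85$. The collapse of their loops at a common ratio near 2, reported in Ref. [5], therefore does not extend to thin films.

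Finally, these results are bounds. They do not give the exact prefactor in Eq. (17), the exact thin-film value of $H_{\rm rev}$ for the law (6), or the width of the loop near $H_{\rm rev}$. Any better trial field inserted into rules (i) and (ii) will narrow the intervals.

---

[1] J. Provost, E. Paumier, and A. Fortini, J. Phys. F **4**, 439 (1974); A. Fortini and E. Paumier, Phys. Rev. B **14**, 55 (1976).

[2] M. V. Indenbom, H. Kronmüller, T. W. Li, P. H. Kes, and A. A. Menovsky, Physica C **222**, 203 (1994).

[3] E. Zeldov *et al.*, Phys. Rev. Lett. **73**, 1428 (1994).

[4] M. Benkraouda and J. R. Clem, Phys. Rev. B **53**, 5716 (1996).

[5] E. H. Brandt, Phys. Rev. B **60**, 11939 (1999); arXiv:cond-mat/9904191.

[6] R. Labusch and T. B. Doyle, Physica C **290**, 143 (1997); E. H. Brandt, Phys. Rev. B **59**, 3369 (1999).

[7] J. R. Clem, arXiv:0807.5129.

[8] R. Willa, V. B. Geshkenbein, and G. Blatter, arXiv:1402.4665.

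[9] E. H. Brandt, G. P. Mikitik, and E. Zeldov, JETP **117**, 439 (2013). The prefactors are quoted as summarized in Ref. [10]. See also G. P. Mikitik, arXiv:2104.13329.

[10] G. P. Mikitik and Yu. V. Sharlai, arXiv:2405.15348.

[11] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed. (Springer, Berlin, 1983), Chaps. 3 and 10.

[12] E. H. Brandt and G. P. Mikitik, Phys. Rev. Lett. **85**, 4164 (2000).
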